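\documentclass[leqno]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\def\R{\mathbb R}
\def\dv{\operatorname{div}}
\def\spt{\operatorname{spt}}
\def\Hess{\operatorname{Hess}}
\def\VT{\operatorname{Var\,Tan}}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{pro}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\begin{document}

\begin{center}\Large
\textbf{A short proof of the uniqueness of tangents for stationary 1-varifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 1cm

\centerline{\large\textbf{Abstract.}}

We give a short, self-contained proof of Liang's theorem that a stationary
1-varifold on a Riemannian manifold has exactly one tangent varifold at each
point. In Euclidean space the argument applies to every 1-varifold with locally
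bounded first variation.

\bigskip

\setcounter{section}{-1}

\section{Introduction}

Stationary varifolds are the critical points of area in a very large class of
generalized surfaces. They may be singular, and the usual way to examine a
singular point is to magnify the varifold around it. Compactness gives limits,
called tangent varifolds, but only along subsequences of scales. Whether the
limit depends on the subsequence is a basic question of regularity theory, which
goes back to Allard \cite[6.5]{All72} and Simon \cite[\S 42]{Sim83}.

The answer is known in several situations, such as soap films in $\R^3$
\cite{Ta76}, 2-dimensional area minimizing currents \cite{Whi83}, and tangent
cones of multiplicity one with an isolated singularity \cite{Sim83a}. In all of
these the limit is unique. On the other hand, Kol\'a\v r \cite{Kol15} found a
stationary 2-varifold in $\R^4$ with several tangents at one point.

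In dimension 1, Allard and Almgren \cite{AlAl76} obtained uniqueness when the
density is bounded away from zero. Hirsch removed this hypothesis in the plane, by
representing the varifold through the Hessian of a convex function (we rely on the
account in \cite{Lia18}, where this work is the reference [HP09]). The general
case is due to Liang \cite[Theorem 0.1]{Lia18}, and it is the subject of this
article.

\begin{thm}\label{main}
Let $V$ be a stationary 1-varifold on a Riemannian manifold $M$, for instance on
an open subset of $\R^n$. Then $V$ has exactly one tangent varifold at every point
$x_0\in M$.
\end{thm}

To our knowledge, the proof in \cite{Lia18} is the only previous one in this
generality. It modifies $V$ outside a ball by attaching half lines, shows that
certain weighted projections of the result onto 2-planes are stationary, applies
Hirsch's theorem to each of them, and recovers the tangent from its projections
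by the Fourier transform. Manifolds are then treated by Nash's embedding theorem
and a second attachment of half lines.

The proof below needs none of these steps. It consists in testing the first
variation with $\nabla h$, suitably cut off, where $h$ is an arbitrary smooth
function homogeneous of degree 1. Here is the idea, for a stationary varifold in
$\R^n$ and $x_0=0$. On a cone made of half lines, distributed according to a
measure $\mu$ on the unit sphere, the flux of $\nabla h$ through any sphere
centered at $0$ is $\int h\,d\mu$. So these fluxes determine the cone. On $V$, the
fluxes through two spheres differ by the integral of $D^2h(s,s)$ over the annulus
between them, where $s$ is the unit tangent vector. Since $D^2h$ annihilates the
radial direction, this integrand is dominated by the one for $h=|x|$, which is
nonnegative and integrable. Hence every flux has a limit as the radius tends to
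$0$, and there is only one possible tangent.

Section 2 carries out this computation, and Section 3 deduces the Euclidean
theorem. It costs nothing to allow a locally bounded first variation there, and
this makes the Riemannian case (Section 4) a change of coordinates. The only
outside tools are the Riesz representation theorem, weak compactness of Radon
measures, and the convergence theorems of integration.

Several ingredients are classical. For $h=|x|$ the computation is that of the
monotonicity formula (\cite[5.1]{All72}, \cite[\S 17, \S 40]{Sim83}), and it is
known that tangents of stationary 1-varifolds are radial cones
\cite[p.~243]{Sim83}. We reprove what we need of this. The multiplier $\nabla|x|$
is also that of Morawetz's estimate \cite{Mor68}, and gradients of other functions
homogeneous of degree 1 were used in scattering theory by Yafaev \cite{Yaf93}.
For a recent use of gradients of convex functions and of distance functions as
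test fields on varifolds, with a different purpose, see \cite{San26}. The point
made here is that letting $h$ vary identifies the tangent varifold.

\section{Definitions and preliminaries}

\subsection{Basic notations}

$B(x,r)$ is the open ball in $\R^n$, $S^{n-1}$ is the unit sphere, and $G(n,1)$ is
the space of lines through the origin.

For $S\in G(n,1)$, the letter $s$ stands for a unit vector in $S$. No expression
that we integrate depends on its sign. For $x\ne0$ we put
\[
\hat x=\frac{x}{|x|},\qquad s^\perp=s-(s\cdot\hat x)\,\hat x .
\]

A \emph{homogeneous function} is a function $h\in C^\infty(\R^n\setminus\{0\})$
with $h(tx)=th(x)$ for all $t>0$. Every smooth function on $S^{n-1}$ extends
uniquely to a homogeneous function.

\subsection{Varifolds, tangents, and the first variation}

The following notions are standard; see \cite{All72,Sim83}.

\begin{defn}[Varifold]
A 1-varifold in an open set $U\subset\R^n$ is a Radon measure $V$ on
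$U\times G(n,1)$. Its mass is the measure $|V|(E)=V(E\times G(n,1))$ on $U$.
\end{defn}

\begin{defn}[Tangent varifold]
For $x_0\in U$ and $r>0$, define the blow-up $V_{x_0,r}$ by
\[
\int f\,dV_{x_0,r}=\frac1r\int f\Big(\frac{x-x_0}{r},S\Big)\,dV(x,S).
\]
For each $f\in C_c(\R^n\times G(n,1))$ this makes sense when $r$ is small. The
tangent varifolds of $V$ at $x_0$ are the weak limits of $V_{x_0,r_i}$ along
sequences $r_i\to0$. They form the set $\VT(V,x_0)$.
\end{defn}

\begin{defn}[First variation]
$1^\circ$ For $g\in C_c^\infty(U,\R^n)$, set
\[
\delta V(g)=\int\dv_Sg(x)\,dV(x,S),\qquad \dv_Sg=s\cdot(Dg\,s).
\]
The varifold $V$ is stationary if $\delta V=0$.

$2^\circ$ The first variation is locally bounded if for each compact $K\subset U$
there is $c_K$ such that $|\delta V(g)|\le c_K\sup|g|$ whenever $\spt g\subset K$.
The Riesz theorem then gives a Radon measure $|\delta V|$ on $U$ and a Borel map
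$\omega:U\to S^{n-1}$ with
\[
\delta V(g)=\int g\cdot\omega\,d|\delta V|.
\]
\end{defn}

\section{Fluxes of homogeneous functions}

In this section $V$ is a 1-varifold in $U$ with locally bounded first variation,
and $0\in U$. We fix $\zeta\in C_c^\infty(U)$ with $0\le\zeta\le1$ and $\zeta=1$
near $0$.

\begin{lem}\label{hess}
Let $h$ be a homogeneous function. Then $\nabla h$ is bounded, and there is a
constant $c_h$ such that for all $x\ne0$ and all unit vectors $s$,
\[
|D^2h(x)(s,s)|\le c_h\frac{|s^\perp|^2}{|x|}.
\]
For $h=|x|$ we have $D^2h(x)(s,s)=|s^\perp|^2/|x|$.
\end{lem}

\begin{proof}
We have $\nabla h(tx)=\nabla h(x)$ for $t>0$, so $\nabla h$ is bounded.
Differentiating in $t$ gives $D^2h(x)\,x=0$, and differentiating in $x$ gives
$D^2h(x)=|x|^{-1}D^2h(\hat x)$. As $D^2h$ is symmetric,
\[
D^2h(x)(s,s)=|x|^{-1}D^2h(\hat x)(s^\perp,s^\perp).
\]
Take $c_h=\max_{S^{n-1}}\|D^2h\|$. For $h=|x|$, the matrix $D^2h(\hat x)$ is the
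orthogonal projection onto $\hat x^\perp$.
\end{proof}

For a homogeneous function $h$, a function $a\in C_c^\infty((0,\infty))$ and small
$r>0$, we consider the averaged flux
\begin{equation}\label{flux}
F_r(a,h)=\frac1r\int a\Big(\frac{|x|}r\Big)\,(s\cdot\hat x)\,(s\cdot\nabla h(x))
\,dV(x,S).
\end{equation}
The next proposition is the main step of the proof.

\begin{pro}\label{key}
$1^\circ$ We have
$\displaystyle\int_{\{x\ne0\}}\zeta\,\frac{|s^\perp|^2}{|x|}\,dV<\infty$.

$2^\circ$ For every homogeneous function $h$ there is a number $L(h)$ such that
\[
\lim_{r\to0}F_r(a,h)=L(h)\int_0^\infty a(t)\,dt
\qquad\mbox{for all }a\in C_c^\infty((0,\infty)).
\]
\end{pro}

\begin{proof}
Put $A(t)=\int_0^ta$ and $A_r(x)=A(|x|/r)$. Since $A_r$ vanishes near $0$, the
field $g=A_r\,\zeta\,\nabla h$ belongs to $C_c^\infty(U,\R^n)$. When $r$ is small,
$\zeta=1$ on the support of $\nabla A_r=r^{-1}a(|x|/r)\,\hat x$. The product rule
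then turns $\int\dv_Sg\,dV=\int g\cdot\omega\,d|\delta V|$ into
\begin{equation}\label{id}
\begin{split}
F_r(a,h)+\int A_r\,\zeta\,D^2h(s,s)\,dV
={}&\int A_r\,\zeta\,\nabla h\cdot\omega\,d|\delta V|\\
&-\int A_r\,(s\cdot\nabla\zeta)(s\cdot\nabla h)\,dV,
\end{split}
\end{equation}
where all integrals are over $\{x\ne0\}$. The functions $A_r$ are uniformly
bounded, and $A_r(x)\to\int_0^\infty a$ as $r\to0$ for every $x\ne0$.

$1^\circ$ Take $h=|x|$, and $a\ge0$ with $\int_0^\infty a=1$. Then $0\le A_r\le1$,
and $F_r(a,h)\ge0$ because $\nabla h=\hat x$. So \eqref{id} and Lemma \ref{hess}
give
\[
\int_{\{x\ne0\}}A_r\,\zeta\,\frac{|s^\perp|^2}{|x|}\,dV
\le\int\zeta\,d|\delta V|+\int|\nabla\zeta|\,d|V|<\infty .
\]
Let $r\to0$ and use Fatou's lemma.

$2^\circ$ Now let $a$ and $h$ be arbitrary. By $1^\circ$ and Lemma \ref{hess}, the
function $\zeta\,D^2h(s,s)$ is $V$-integrable on $\{x\ne0\}$, and $\nabla h$ is
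bounded. Dominated convergence therefore applies to the three integrals in
\eqref{id}. This proves the claim, with
\begin{equation}\label{L}
L(h)=\int_{\{x\ne0\}}\zeta\,\nabla h\cdot\omega\,d|\delta V|
-\int_{\{x\ne0\}}\dv_S(\zeta\nabla h)\,dV .
\end{equation}
\end{proof}

We also need the usual bound on the mass of small balls. It is automatic at a
point of finite density, and in general it follows from the proposition.

\begin{lem}\label{mass}
There is a constant $c$ such that $|V|(B(0,r))\le cr$ for all small $r$.
\end{lem}

\begin{proof}
Take a smooth $\chi:[0,\infty)\to[0,1]$, equal to $1$ on $[0,1]$ and with compact
support in $[0,2)$. Put $a(t)=-t\chi'(t)$ and $g(x)=\chi(|x|/r)\,x$. Then
$|g|\le2r$, and $\dv_Sg=\chi(|x|/r)-a(|x|/r)(s\cdot\hat x)^2$. Hence
\[
\frac{|V|(B(0,r))}r\le\frac{\delta V(g)}r+F_r(a,|x|)
\le2|\delta V|(B(0,2r))+F_r(a,|x|),
\]
and the right side stays bounded as $r\to0$ by Proposition \ref{key}.
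\end{proof}

\section{Uniqueness of tangent varifolds in Euclidean space}

\begin{thm}\label{eucl}
Let $V$ be a 1-varifold with locally bounded first variation in an open set
$U\subset\R^n$, and let $x_0\in U$. Then $V_{x_0,r}$ converges weakly as $r\to0$.
In particular, $\VT(V,x_0)$ has exactly one element.
\end{thm}

\begin{proof}
We may assume that $x_0=0$. By Lemma \ref{mass}, for each $R>0$ we have
$|V_{0,r}|(B(0,R))\le cR$ when $r$ is small. So every sequence of blow-ups with
$r\to0$ has a weakly convergent subsequence. It remains to show that the limit
$C=\lim V_{0,r_i}$ of a convergent sequence does not depend on the radii
$r_i\to0$.

By lower semicontinuity on open sets, $|C|(B(0,R))\le cR$ for all $R$. Thus
$|C|(\{0\})=0$. For the same reason, and by Proposition \ref{key} $1^\circ$,
\[
\begin{split}
\int_{\{0<|x|<R\}}|s^\perp|^2\,dC
&\le\liminf_{i\to\infty}\frac1{r_i}\int_{\{0<|x|<Rr_i\}}|s^\perp|^2\,dV\\
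&\le\liminf_{i\to\infty}R\int_{\{0<|x|<Rr_i\}}\frac{|s^\perp|^2}{|x|}\,dV=0 .
\end{split}
\]
So $x\ne0$ and $S=\R x$ for $C$-almost every $(x,S)$. In other words, $C$ is the
image of the measure $|C|$ on $\R^n\setminus\{0\}$ under $x\mapsto(x,\R x)$, and it
is enough to determine $|C|$.

Let $a\in C_c^\infty((0,\infty))$ and let $h$ be a homogeneous function. Since
$\hat x$ and $\nabla h$ are invariant under dilations, $F_r(a,h)$ is the integral
against $V_{0,r}$ of
\[
f(x,S)=a(|x|)\,(s\cdot\hat x)\,(s\cdot\nabla h(x)),
\]
which is continuous and has compact support. When $S=\R x$, Euler's identity
$\hat x\cdot\nabla h(x)=h(\hat x)$ gives $f(x,S)=a(|x|)\,h(\hat x)$. Hence, by
Proposition \ref{key} $2^\circ$,
\begin{equation}\label{det}
\int a(|x|)\,h(\hat x)\,d|C|(x)=\lim_{i\to\infty}F_{r_i}(a,h)
=L(h)\int_0^\infty a(t)\,dt .
\end{equation}
The right side does not depend on $(r_i)$. The restriction of $h$ to $S^{n-1}$ is
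an arbitrary smooth function, and a Radon measure on
$\R^n\setminus\{0\}\cong(0,\infty)\times S^{n-1}$ is determined by the integrals
of products of test functions on the two factors. So $|C|$, and with it $C$, does
not depend on $(r_i)$.
\end{proof}

\begin{rem}
$1^\circ$ The proof also computes the tangent. By \eqref{det}, $L$ is a positive
linear functional on $C^\infty(S^{n-1})$, hence a finite measure $\mu$, and
$|C|=dt\otimes\mu$ in polar coordinates. So $C$ is the cone of half lines over
$\mu$, and $\mu$ is given explicitly by \eqref{L}.

$2^\circ$ The dimension of the varifold is used in Lemma \ref{hess}. The trace of
$D^2h(x)$ on the line $\R x$ is zero, whereas its trace on a $k$-plane containing
$x$ need not be zero when $k\ge2$. The example in \cite{Kol15} shows that the
theorem fails for $k=2$.
\end{rem}

\section{Extension to Riemannian manifolds}

Let $M$ be a smooth Riemannian manifold with Levi-Civita connection $\nabla^M$.
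Let $G_1(M)$ be the bundle of pairs $(x,S)$, where $S$ is a line in $T_xM$. Here
$s\in S$ is a unit vector for the metric of $M$.

\begin{defn}\label{riem}
$1^\circ$ A 1-varifold on $M$ is a Radon measure $V$ on $G_1(M)$. It is stationary
if $\int\langle\nabla^M_sY,s\rangle\,dV=0$ for every smooth vector field $Y$ with
compact support.

$2^\circ$ Let $x_0\in M$, and let $\Phi=\exp_{x_0}^{-1}$ map a normal neighborhood
$O$ of $x_0$ onto an open set $U\subset T_{x_0}M\cong\R^n$. Write
$v=v(x,s)=D\Phi(x)s$. The image varifold $\Phi_\sharp V$ in $U$ is given by
\[
\int f\,d\Phi_\sharp V=\int_{G_1(O)}f(\Phi(x),\R v)\,|v|\,dV(x,S),
\]
and $\VT(V,x_0)$ is defined as $\VT(\Phi_\sharp V,0)$.
\end{defn}

\begin{rem}
For a submanifold $M\subset\R^N$ one can instead take $\Phi(x)=x-x_0$, on a piece
$O$ of $M$ that is closed in some ball around $x_0$. This is the convention of
\cite{Lia18}. The proof below covers both conventions. It uses only that $\Phi$ is
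a smooth proper embedding of $O$ into an open set $U$ of a Euclidean space, that
$\Phi(x_0)=0$, and that $D\Phi(x_0)$ preserves lengths.
\end{rem}

\begin{proof}[Proof of Theorem \ref{main}]
Define a varifold $W$ in $U$ in the same way as $\Phi_\sharp V$, but with the
Jacobian squared (the weight used for projections in \cite[Definition 2.1]{Lia18}):
\[
\int f\,dW=\int_{G_1(O)}f(\Phi(x),\R v)\,|v|^2\,dV(x,S).
\]
Let $g=(g_j)$ be a smooth vector field with compact support in $U$. The field
$Y=\sum_j(g_j\circ\Phi)\,\nabla^M\Phi_j$ has compact support in $O$, and
\[
\langle\nabla^M_sY,s\rangle
=|v|^2\,(\dv_{\R v}g)(\Phi(x))+\sum_jg_j(\Phi(x))\,\Hess^M\Phi_j(s,s).
\]
As $V$ is stationary, integration gives
\[
\delta W(g)=-\int_{G_1(O)}\sum_jg_j(\Phi(x))\,\Hess^M\Phi_j(s,s)\,dV(x,S).
\]
Thus $W$ has locally bounded first variation. By Theorem \ref{eucl}, $W_{0,r}$
converges to a varifold $C$ as $r\to0$.

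Finally, $|v|\to1$ uniformly in $s$ as $\Phi(x)\to0$. So for every continuous
$f\ge0$ with compact support and every $\varepsilon>0$, we have for small $r$
\[
(1-\varepsilon)\int f\,dW_{0,r}\le\int f\,d(\Phi_\sharp V)_{0,r}
\le(1+\varepsilon)\int f\,dW_{0,r}.
\]
Therefore $(\Phi_\sharp V)_{0,r}\to C$ as well, and $\VT(V,x_0)=\{C\}$.
\end{proof}

\end{document}
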